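\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\Q^{\textup{al}}}
\newcommand{\Qpbar}{\Q_p^{\textup{al}}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\sfE}{\mathsf{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Torsion that is not self-dual: a short proof]{On abelian surfaces whose torsion is not self-dual:\\ a short proof}
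\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frei, Honigs, and Voight showed that for each prime $\ell \leqslant 7$, infinitely many abelian surfaces $A$ over $\Q$ have $A[\ell] \not\simeq A^\vee[\ell]$ as Galois modules. We give a short proof, the same for all four primes, by counting the points fixed by two elements of inertia.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}

Let $A$ be an abelian surface over $\Q$ with dual $A^\vee$, and let $n \geqslant 1$. Write $A[n]$ for the group of $n$-torsion points over an algebraic closure $\Qbar$, and
\[ \rhobar_{A,n} \colon \Gal_\Q \to \Aut(A[n]) \]
for the action of $\Gal_\Q := \Gal(\Qbar\,|\,\Q)$. By the Weil pairing,
\begin{equation}\label{eqn:weil}
A^\vee[n] \cong \Hom(A[n],\mu_n)
\end{equation}
as Galois modules. Any polarization over $\Q$ of degree prime to $n$ identifies $A[n]$ with $A^\vee[n]$, and one may ask whether the two modules are isomorphic even when there is no such polarization.

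\subsection{Results}

Frei--Honigs--Voight \cite[Theorem 1.2.1]{FHV} answered this question in the negative. The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[Frei--Honigs--Voight]\label{thm:main}
Suppose that $n \geqslant 1$ has a prime factor $\ell \leqslant 7$. Then $\rhobar_{A,n} \not\simeq \rhobar_{A^\vee,n}$ for infinitely many abelian surfaces $A$ over $\Q$, no two of which are isogenous over $\Qbar$.
\end{thm}

As in \cite{FHV}, the surfaces are obtained by gluing two elliptic curves along rational points of order $\ell$. The original proof, the only one we know of, determines the entire Galois image. It computes the monodromy of modular curves, specializes by a version of Hilbert irreducibility for products of covers, and transports the result through the isogeny on Tate modules (see also \cite{FHV2}). The two representations are then separated by their rational points if $\ell$ is odd, and by a \textsf{Magma} calculation if $\ell=2$.

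Our observation is that two Galois elements are enough, and that congruence conditions supply them. We give each elliptic curve a prime of multiplicative reduction at which the other has good reduction, and take one element of inertia at each of these primes. The two elements act on $A[\ell]$ as transvections that fix the same hyperplane but move points in different directions. Together they therefore fix $\ell^3$ points of $A[\ell]$ and only $\ell^2$ points of $A^\vee[\ell]$. The deepest input is Tate's uniformization of elliptic curves. We need no Hilbert irreducibility, no monodromy of modular curves, no Tate modules, and no computer, and $\ell=2$ is not a special case.

The same elements lead to a proof by hand of \cite[Corollary 1.2.2]{FHV}, which was also verified there by computer.

\begin{cor}\label{cor:main}
The surfaces in Theorem~\ref{thm:main} can be chosen so that $A[\ell]$ and $A^\vee[\ell]$ are not isomorphic as $\Gal_\Q$-sets and, if $\ell$ is odd, have different permutation characters.
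\end{cor}

\subsection{Contents}

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:further}, which is not needed for the theorem, treats Corollary~\ref{cor:main} and other number fields.

\section{Construction and proof}\label{sec:proof}

Fix a prime $\ell \leqslant 7$. We define the surfaces, recall three textbook facts on reduction, compute the action of inertia, and deduce the theorem.

\subsection{Construction of the surfaces}

Let $\sfE_t$ be the following classical Weierstrass equation, with discriminant $\Delta(t)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\ell & \sfE_t & \Delta(t) \\ \hline
2 & y^2+xy=x^3+tx & t^2(1-64t) \\
3 & y^2+xy+ty=x^3 & t^3(1-27t) \\
5 & y^2+(1-t)xy-ty=x^3-tx^2 & t^5(t^2-11t-1) \\
7 & y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2 & t^7(t-1)^7(t^3-8t^2+5t+1)
\end{array}
\]
When $\Delta(t) \neq 0$, the point $(0,0)$ has order $\ell$. Indeed, its tangent is vertical for $\ell=2$, it is a flex for $\ell=3$, and the last two rows are Tate normal forms \cite[Table 3]{Kubert}. In every row,
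\begin{equation}\label{eqn:cusp}
\sfE_0 \text{ is the nodal cubic } y(y+x)=x^3
\qquad\text{and}\qquad
\Delta(t) \in \pm t^\ell + t^{\ell+1}\Z[t].
\end{equation}

\begin{cons}\label{cons}
Choose primes $p_1,p_2 \neq \ell$ and integers $t_1,t_2$ such that
\begin{equation}\label{eqn:conditions}
\ord_{p_1}(t_1)=\ord_{p_2}(t_2)=1, \qquad p_1 \nmid \Delta(t_2), \qquad p_2 \nmid \Delta(t_1).
\end{equation}
For $i=1,2$, let $E_i$ be the elliptic curve $\sfE_{t_i}$ and let $P_i := (0,0) \in E_i(\Q)$. Define an abelian surface over $\Q$ by
\[ A := (E_1 \times E_2)/G, \qquad G := \langle (P_1,P_2) \rangle. \]
\end{cons}

Apart from the conditions \eqref{eqn:conditions}, this is the construction used in \cite[\S 2.1]{FHV}, where earlier sources for the gluing are listed. Such surfaces were also studied, for their Tate--Shafarevich groups, by Keil \cite{Keil} and Keil--Kloosterman \cite{KK}.

\subsection{Background on reduction}\label{sec:background}

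For each prime $p$, fix an embedding $\Qbar \hookrightarrow \Qpbar$ and let $I_p \leqslant \Gal_{\Q_p} \leqslant \Gal_\Q$ be the inertia group. It fixes $\mu_\ell$ pointwise if $p \neq \ell$. Let $E$ be an elliptic curve given by a Weierstrass equation over $\Z$ with discriminant $\Delta$.

\begin{enumerate}
\item[(R1)] If $p \nmid m\Delta$, then $I_p$ acts trivially on $E[m]$ \cite[Proposition VII.4.1]{AEC}.
\item[(R2)] (Tate) Suppose that the equation reduces modulo $p$ to a nodal cubic whose tangents at the node are defined over $\F_p$. Then there are $q \in \Q_p^\times$ with $\ord_p(q)=\ord_p(\Delta)$ and a $\Gal_{\Q_p}$-equivariant group isomorphism
\[ (\Qpbar)^\times/q^\Z \xrightarrow{\ \sim\ } E(\Qpbar). \]
It maps $\Q_p^\times/q^\Z$ onto $E(\Q_p)$, and it maps $\Z_p^\times$ to points with nonsingular reduction \cite[Theorem V.3.1, \S V.4, Theorem V.5.3]{ATAEC}.
\item[(R3)] If $E$ has multiplicative reduction at $p$, then it is not isogenous over $\Qbar$ to an elliptic curve over $\Q$ with good reduction at $p$ \cite[Proposition VII.5.4(b), Corollary VII.7.2]{AEC}.
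\end{enumerate}

\subsection{Computation of the action of inertia}

We start with a single curve. Local calculations of this kind are familiar from descent on these families; compare Fisher \cite{Fisher} and Keil \cite{Keil}.

\begin{lem}\label{lem:local}
Let $p \neq \ell$ be prime and let $t \in \Z$ have $\ord_p(t)=1$. Put $E := \sfE_t$ and $P := (0,0)$. Then there exist $\sigma \in I_p$ and $R \in E[\ell^2]$ with $\ell R=P$ such that
\begin{enumerate}
\item[(a)] $P$ and $Z := \sigma R-R$ form a basis of $E[\ell]$, and
\item[(b)] $\sigma$ acts trivially on $E[\ell]$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn:cusp}, fact (R2) applies with $\ord_p(q)=\ell$, and $P$ reduces to the node. So $P$ is the class of some $u \in \Q_p^\times$ outside $\Z_p^\times q^\Z$, which is to say that $\ell \nmid \ord_p(u)$.

Let $w$ be an $\ell$th root of $u$ and let $R$ be its class, so $\ell R=P$. Since $\ord_p(w) \notin \Z$, the extension $\Q_p(w)$ is ramified, and some $\sigma \in I_p$ moves $w$. Then $\zeta := \sigma(w)/w$ is a primitive $\ell$th root of unity, and $Z$ is its class. As $q^\Z$ is torsion-free, $Z$ has order $\ell$.

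If $aP+bZ=0$, then $u^a\zeta^b \in q^\Z$. Taking valuations gives $\ell \mid a$, and then $bZ=0$ gives $\ell \mid b$. This proves (a). Part (b) follows because $\sigma$ fixes $u$ and $\zeta$.
\end{proof}

\begin{prop}\label{prop:count}
Let $A$ be as in Construction~\ref{cons}. Then there exist $\sigma_1 \in I_{p_1}$ and $\sigma_2 \in I_{p_2}$ such that the group $H := \langle \sigma_1,\sigma_2 \rangle$ satisfies
\[ \# A[\ell]^H=\ell^3 \qquad\text{and}\qquad \# A^\vee[\ell]^H=\ell^2. \]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:local} to $E_i$ at $p_i$ to obtain $\sigma_i$, $R_i$, and $Z_i$. Let $e_0,e_1,e_2,e_3 \in A[\ell]$ be the images of
\[ (P_1,0), \qquad (Z_1,0), \qquad (0,Z_2), \qquad (R_1,R_2), \]
respectively. The first three of these points, together with the generator $(P_1,P_2)$ of $G$, form a basis of $(E_1 \times E_2)[\ell]$. The fourth lies outside $(E_1 \times E_2)[\ell]$. Hence $e_0,e_1,e_2,e_3$ are independent, so they form a basis of $A[\ell] \simeq \F_\ell^4$.

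By the lemma, $\sigma_i$ acts trivially on $E_i[\ell]$. By \eqref{eqn:conditions} and (R1), it also acts trivially on the $\ell^2$-torsion of the other curve. Therefore
\begin{equation}\label{eqn:action}
\sigma_i \text{ fixes } e_0,e_1,e_2 \qquad\text{and}\qquad \sigma_i e_3=e_3+e_i \qquad (i=1,2).
\end{equation}
Thus $A[\ell]^H=\langle e_0,e_1,e_2 \rangle$, of order $\ell^3$. Since $H$ acts trivially on $\mu_\ell$, a homomorphism $A[\ell] \to \mu_\ell$ is fixed by $H$ exactly when it kills $e_1$ and $e_2$. There are $\ell^2$ such homomorphisms, and we conclude by \eqref{eqn:weil}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:mainproof}

It remains to choose the parameters. As in \cite[\S 2.3]{FHV}, we reach new isogeny classes by introducing new primes of multiplicative reduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An isomorphism of Galois modules $A[n] \simeq A^\vee[n]$ would restrict to an isomorphism $A[\ell] \simeq A^\vee[\ell]$. So by Proposition~\ref{prop:count}, every surface from Construction~\ref{cons} has $\rhobar_{A,n} \not\simeq \rhobar_{A^\vee,n}$.

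Take $t_1=p_1=17$. Then $\Delta(17) \neq 0$ by \eqref{eqn:cusp}, and $17 \nmid \Delta(2)$, because $\Delta(2)/2^\ell$ equals $-127,-53,-19,-13$ for $\ell=2,3,5,7$. Suppose that surfaces have already been constructed with parameters $(17,s)$ for $s$ in a finite, possibly empty, set $S$. Choose a prime
\[ p_2 \nmid \ell\,\Delta(17)\prod_{s \in S}\Delta(s). \]
In particular $p_2 \neq 17$, so there is an integer $t_2$ with
\[ t_2 \equiv 2 \pmod{17} \qquad\text{and}\qquad t_2 \equiv p_2 \pmod{p_2^2}. \]
These choices satisfy \eqref{eqn:conditions}, and so give a surface $A$ isogenous to $\sfE_{17} \times \sfE_{t_2}$.

Let $s \in S$. At $p_2$, the curve $\sfE_{t_2}$ has multiplicative reduction, while $\sfE_{17}$ and $\sfE_s$ have good reduction. By (R3), there is no nonzero homomorphism $\sfE_{t_2} \to \sfE_{17} \times \sfE_s$ over $\Qbar$. Hence $A$ is not isogenous over $\Qbar$ to any of the earlier surfaces. Adding $t_2$ to $S$ and repeating gives the required infinite set.
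\end{proof}

\begin{remark}\label{rmk:example}
For $\ell=2,3,5,7$ we have
\[ \Delta(17)/17^\ell=-1087, \quad -2 \cdot 229, \quad 101, \quad 2^{28} \cdot 2687, \]
none of which is divisible by $19$. Since $19 \equiv 2 \pmod{17}$, gluing $\sfE_{17}$ to $\sfE_{19}$ gives an explicit example for each of the four primes.
\end{remark}

\section{Further consequences and discussion}\label{sec:further}

\subsection{Permutation representations}

We show that the surfaces of section~\ref{sec:mainproof} satisfy Corollary~\ref{cor:main}. For the statement about characters, we must replace the group $H$ by a single element.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Isomorphic $\Gal_\Q$-sets have equally many $H$-fixed points, so the first assertion follows from Proposition~\ref{prop:count}. Now let $\ell$ be odd, and keep the notation from the proof of that proposition.

By Remark~\ref{rmk:example}, a prime $r \in \{229,101,2687\}$ divides $\Delta(17)$ exactly once. The identity $1728\Delta=c_4^3-c_6^2$ then forces $r \nmid c_4$, so $\ord_r j(E_1)=-1$. Whenever $\ord_r j$ is negative and prime to the odd prime $\ell$, some $\tau \in I_r$ acts on the $\ell$-torsion as a nontrivial transvection \cite[Proposition V.6.1]{ATAEC}. Since $\tau$ fixes $P_1$, we get $\tau e_1=e_1+ae_0$ with $a \in \F_\ell^\times$.

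Let $f \colon A[\ell] \to \F_\ell$ be the coefficient of $e_3$. It is Galois invariant, being the map $A[\ell] \to G \simeq \F_\ell$ that lifts a point to $E_1 \times E_2$ and multiplies it by $\ell$. By \eqref{eqn:action} we have $\sigma_1x=x+f(x)e_1$, so the commutator $\nu := \tau\sigma_1\tau^{-1}\sigma_1^{-1}$ acts by
\[ \nu x=x+f(x)(\tau e_1-e_1)=x+af(x)e_0. \]

Let $c$ be a complex conjugation, with eigenspaces $V_+$ and $V_-$ in $A[\ell]$. Both have dimension $2$, since the composition factors of $A[\ell]$ are $\F_\ell,\mu_\ell,\mu_\ell,\F_\ell$. We have $e_0 \in V_+$, and $f$ vanishes on $V_-$ and hence not on $V_+$. So $\gamma := c\nu$ acts as $-1$ on $V_-$ and as a nontrivial transvection on $V_+$, and it fixes exactly $\ell$ points of $A[\ell]$.

On the other hand, $\gamma$ inverts $\mu_\ell$. It therefore fixes a homomorphism $A[\ell] \to \mu_\ell$ exactly when that homomorphism kills $(\gamma+1)A[\ell]=V_+$. By \eqref{eqn:weil}, it fixes $\ell^2$ points of $A^\vee[\ell]$. The two permutation characters thus differ at $\gamma$.
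\end{proof}

\subsection{Final remarks}

First, the proof of Theorem~\ref{thm:main} works over every number field $K$, without the hypothesis $K \cap \Q(\zeta_\ell)=\Q$ made in \cite{FHV}. In section~\ref{sec:mainproof}, replace $17$ by any prime not dividing $\ell\Delta(2)$ that is unramified in $K$, and take each $p_2$ unramified in $K$ as well. Then $H \leqslant \Gal_K$, so $A[n]$ and $A^\vee[n]$ are not isomorphic even as $\Gal_K$-modules.

Second, the longer argument of \cite{FHV} also yields the full image of $\rhobar_{A,\ell}$ for sufficiently general parameters, which we do not recover. In their description of that image, the transvections \eqref{eqn:action} correspond to the two matrix entries called $w_1$ and $w_2$. Proposition~\ref{prop:count} shows that these two entries alone obstruct self-duality.

\end{document}
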